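\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,shuffle,fullpage}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\def\ot{\otimes}
\def\Hom{\mathrm{Hom}}
\def\Ker{\mathrm{Ker}}
\def\Sh{\mathrm{Sh}}
\def\sgn{\mathrm{sgn}}
\def\B{\mathfrak{B}}
\def\Sym{\mathbb{S}}
\def\x{\mathbf{x}}

\title{The differential bialgebra of a Yang-Baxter solution\\ by sorting words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farinati and Garc\'ia Galofre attached to a set theoretical solution of the
Yang-Baxter equation a d.g. bialgebra $B$. It computes Yang-Baxter (co)homology,
provides a cup product, and maps multiplicatively to the bar resolution of the
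semigroup algebra $A$. We give short proofs of these results, for all solutions
and over any commutative ring. The relations of $B$ identify copies of the
interval coalgebra, which gives the bialgebra structure. A single lemma on
sorting words gives the normal form of $B$, the product on the bar resolution,
and the formula for the comparison map.
\end{abstract}

\section{Introduction}

Quandles and biquandles colour knot diagrams, and their 2-cocycles refine the
number of colourings to state-sum invariants \cite{CJKLS,CES}. Both structures
are set theoretical solutions of the Yang-Baxter equation, and Carter, Elhamdadi
and Saito \cite{CES} defined a (co)homology theory for every such solution.
The main result of Farinati and Garc\'ia Galofre \cite{FG} is that an explicitly
presented algebra $B$ is a d.g. bialgebra (Theorem \ref{bialg} below) from which
the complexes of \cite{CES} are recovered (Theorem \ref{complexes}). They deduce
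a cup product, extending the one for racks \cite{Cl}. They also show that the
quantum symmetrizer is a d.g. algebra map from $B$ to the bar resolution,
factoring through a Nichols algebra (Theorem \ref{comparison}).

This note reproves these statements. In \cite{FG}, the differential and the
coproduct are tested relation by relation, and the normal form of $B$ comes from
a rewriting system followed by a further quotient. The comparison theorem rests
on a chain of results about braided monoids, twisted tensor products and quantum
shuffles. We replace the first step by the remark that the relations equate
morphisms of d.g. coalgebras. For the other two we give each letter a
\emph{level}, and let a letter cross, by means of the braiding, any letter on its
right whose level is not higher. The algebra $B$ has three levels, and the $n$-th
term of the bar resolution has $n+2$. Proposition \ref{sorting} sorts words in
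both, and it is where the Yang-Baxter equation does its work. Our only outside
tool is Matsumoto's theorem, which is already needed to define the quantum
symmetrizer.

Several ingredients have predecessors. For racks and shelves, the normal form is
obtained from an explicit inverse in \cite{CFLM}, and a related braid argument
for words in two alphabets occurs in \cite{GM}. Lebed \cite{L2} has a short
direct proof that the symmetrizer is a chain map; here this property comes
together with multiplicativity. Ospel \cite{O} factored Rosso's quantum shuffle
product \cite{R} through the Eilenberg-Mac Lane shuffle map \cite{EM}, for
braided commutative algebras (see also \cite{Ba}). The bar construction of such
an algebra is known to be a simplicial algebra \cite[Lemma 5.7]{Bi}, and the
picture of labels on an interval that multiply when they collide is classical
\cite{Mc}. What we add is a presentation by levels common to $B$ and to the bar
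resolution. With it, no braided algebra axiom has to be checked, and the
comparison map sends defining relations to defining relations.

\subsection{Basic definitions}

Throughout, $k$ is a commutative ring, $X$ is a set, and
$\sigma:X\times X\to X\times X$ satisfies the Yang-Baxter equation
$\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$. Here $\sigma_i$ denotes
$\sigma$ acting on the entries $i,i+1$ of $X^n$. We do not need $\sigma$ to be
bijective. In all relations below, $(z,t)$ stands for $\sigma(x,y)$. Put
\[
M=\langle X\mid xy=zt\rangle\ \text{(a monoid)},\qquad A=k[M],\qquad V=kX\subset A .
\]
Tensor products of graded objects follow the Koszul sign rule.

Let $\tau_i=(i,i+1)\in\Sym_n$. Matsumoto's theorem \cite{Ma} says that any two
reduced expressions $s=\tau_{i_1}\cdots\tau_{i_r}$ of a permutation are connected
by braid relations. Thus $T_s=\sigma_{i_1}\cdots\sigma_{i_r}:X^n\to X^n$ depends
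only on $s$, and $T_{ss'}=T_sT_{s'}$ whenever the lengths of $s$ and $s'$ add up.
We use two instances:
\begin{align}
T_s&=T_{s\tau_i}\,\sigma_i &&\text{if } s(i)>s(i+1),\label{descent}\\
T_s\,\sigma_i&=\sigma_j\,T_s &&\text{if } s(i)=j,\ s(i+1)=j+1.\label{slide}
\end{align}
In the second case $s\tau_i=\tau_js$ is longer than $s$, and both sides equal
$T_{s\tau_i}$.

\section{The d.g. bialgebra of $(X,\sigma)$}

The algebra $B$ of \cite{FG} has generators $x',e_x,x$ ($x\in X$), of degrees
$0,1,0$, and relations
\[
x'y'=z't',\qquad e_xy'=z'e_t,\qquad xy'=z't,\qquad xe_y=e_zt,\qquad xy=zt .
\]
We write $A'$ for a copy of $A$ with generators $x'$. Multiplication makes $B$ an
$A'$-$A$-bimodule.

\begin{teo}\label{bialg}
There is a d.g. bialgebra structure on $B$ in which $x$ and $x'$ are grouplike
cycles and
\[
d(e_x)=x-x',\qquad \Delta(e_x)=x'\ot e_x+e_x\ot x,\qquad \varepsilon(e_x)=0 .
\]
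\end{teo}

\begin{proof}
Let $I$ be the d.g. coalgebra of cellular chains of an interval. It is spanned by
two grouplike vertices $v_0,v_1$ and an edge $e$, with $de=v_1-v_0$ and
$\Delta e=v_0\ot e+e\ot v_1$. The free algebra $F$ on the generators of $B$ is the
tensor algebra of a direct sum of copies of $I$, embedded by
$\iota_x:(v_0,e,v_1)\mapsto(x',e_x,x)$. So $F$ is a d.g. bialgebra with the stated
formulas. The relations of $B$ are exactly
\[
\iota_x(c)\,y'=z'\,\iota_t(c),\qquad x\,\iota_y(c)=\iota_z(c)\,t\qquad(c\in I).
\]
Multiplication by a grouplike cycle is a d.g. coalgebra map. Hence each of these
two equations has the form $\varphi=\psi$ for d.g. coalgebra maps
$\varphi,\psi:I\to F$. The image of $\varphi-\psi$ is stable under $d$, is killed
by $\varepsilon$, and is a coideal because
\[
\Delta(\varphi-\psi)=\big((\varphi-\psi)\ot\varphi+\psi\ot(\varphi-\psi)\big)\Delta .
\]
These images therefore generate a d.g. biideal of $F$, and $B$ is the quotient.
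\end{proof}

For $\x=(x_1,\dots,x_n)$ write $e_\x=e_{x_1}\cdots e_{x_n}$. Define
$l_i,r_i\in X$ and $\partial_i^0\x,\partial_i^1\x\in X^{n-1}$ by
\[
\sigma_{n-1}\cdots\sigma_i(\x)=(\partial_i^0\x,\,r_i),\qquad
\sigma_1\cdots\sigma_{i-1}(\x)=(l_i,\,\partial_i^1\x).
\]
Expanding $d(e_\x)$ by the Leibniz rule, and moving $x_i$ to the right and $x_i'$
to the left, gives
\begin{equation}\label{diff}
d(e_\x)=\sum_{i=1}^n(-1)^{i-1}\big(e_{\partial_i^0\x}\;r_i-l_i'\;e_{\partial_i^1\x}\big).
\end{equation}

We recall the complex of \cite[Section 2]{CES}. The edges of the cube $[0,1]^n$
are coloured by $X$ according to one rule: in a square with directions $i<j$, if
the path taking $i$ and then $j$ reads $(x,y)$, the other path reads
$\sigma(x,y)$. Colourings correspond to tuples $\x\in X^n$, read along the
\emph{initial path}, which takes the directions in increasing order. One sets
$C_n(X,\sigma)=kX^n$. The boundary $\partial\x$ is the sum of the coloured faces,
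where the face with $i$-th coordinate $\epsilon\in\{0,1\}$ has sign
$(-1)^{n-i+\epsilon}$. The cochain complex $C^\bullet(X,\sigma)$ is the dual one.

\begin{teo}\label{complexes}
Let all $x$ and $x'$ act on $k$ as the identity. There are isomorphisms of complexes
\[
C_\bullet(X,\sigma)\cong k\ot_{A'}B\ot_Ak,\qquad
C^\bullet(X,\sigma)\cong\Hom_{A'-A}(B,k).
\]
\end{teo}

\begin{proof}
By Corollary \ref{normal} below, the $e_\x$ are a basis of $B$ as an
$A'$-$A$-bimodule. So they are a $k$-basis of $k\ot_{A'}B\ot_Ak$, where
\eqref{diff} holds with $r_i$ and $l_i'$ erased.

In the cube coloured by $\x$, push the initial path across squares until direction
$i$ is taken last. This applies $\sigma_{n-1}\cdots\sigma_i$ to its colours. The
new path begins with the initial path of the face with $i$-th coordinate $0$, so
that face is $\partial_i^0\x$. Taking direction $i$ first shows in the same way
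that the opposite face is $\partial_i^1\x$. Hence $\partial=(-1)^{n-1}d$ in degree
$n$, and $\x\mapsto(-1)^{n(n-1)/2}e_\x$ is the first isomorphism. The second is
its dual.
\end{proof}

We prove the normal form with any number of levels, since this will be needed in
Section \ref{hoch}.

\begin{defi}
Let $P$ be a finite totally ordered set of \emph{levels}, and let $Q\subseteq P$.
The monoid $M(P,Q)$ has generators $x[\lambda]$ ($x\in X$, $\lambda\in P$) and
relations
\[
x[\lambda]\,y[\mu]=z[\mu]\,t[\lambda]\qquad
\text{if }\lambda>\mu\text{ or }\lambda=\mu\notin Q .
\]
Let $M_\lambda$ be the free monoid on $X$ if $\lambda\in Q$, and $M$ otherwise.
For $a\in M_\lambda$, the element $a[\lambda]$ is obtained by placing all letters
of $a$ at level $\lambda$.
\end{defi}

Consider a word $w=x_1[\lambda_1]\cdots x_n[\lambda_n]$. Its \emph{sorting
permutation} is the $s\in\Sym_n$ such that, for $i<j$, we have $s(i)<s(j)$ exactly
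when $\lambda_i\le\lambda_j$. Let $N(w)$ be the word whose letters are
$T_s(x_1,\dots,x_n)$ and whose levels are the $\lambda_i$ in weakly increasing
order.

\begin{prop}\label{sorting}
Every word $w$ equals $N(w)$ in $M(P,Q)$. Moreover, the product in increasing
order of levels is a bijection
\[
\prod_{\lambda\in P}M_\lambda\longrightarrow M(P,Q),\qquad
(a_\lambda)\mapsto\prod_\lambda a_\lambda[\lambda].
\]
\end{prop}

\begin{proof}
Let $\tilde w$ arise from $w$ by applying a defining relation, from left to right,
at the positions $i,i+1$. Its letters are $\sigma_i(x_1,\dots,x_n)$.

If $\lambda_i>\lambda_{i+1}$, then $\tilde w$ has the shorter sorting permutation
$s\tau_i$, and $N(\tilde w)=N(w)$ by \eqref{descent}. By induction on the length
of $s$, this gives $w=N(w)$ in $M(P,Q)$, and hence surjectivity.

If $\lambda_i=\lambda_{i+1}\notin Q$, then $\tilde w$ has the same sorting
permutation, and $s(i+1)=s(i)+1$. By \eqref{slide}, $N(\tilde w)$ arises from
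$N(w)$ by applying $\sigma$ to two adjacent letters of level $\lambda_i$. This is
a relation of $M_{\lambda_i}=M$.

In both cases $N(w)$ and $N(\tilde w)$ define the same element of
$\prod M_\lambda$. So $N$ induces a map $M(P,Q)\to\prod M_\lambda$. It is a left
inverse of the product, because $N$ fixes sorted words.
\end{proof}

With $x[0]=x'$, $x[1]=e_x$ and $x[2]=x$, the algebra $B$ is the monoid algebra of
$M(\{0,1,2\},\{1\})$. We obtain:

\begin{coro}\label{normal}
The map $A'\ot TV\ot A\to B$, $a'\ot\x\ot c\mapsto a'e_\x c$, is an isomorphism of
$A'$-$A$-bimodules. In particular $B$ contains $A$.
\end{coro}

\section{First application: the cup product}

The two results of this section follow as in \cite{FG}.

\begin{prop}
The product $g\smile h=(g\ot h)\Delta$ makes $\Hom_{A'-A}(B,k)$ an associative
d.g. algebra.
\end{prop}

\begin{proof}
By Theorem \ref{bialg}, the graded dual of $B$ is a d.g. algebra. The subcomplex
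$\Hom_{A'-A}(B,k)$ consists of the $g$ with $g(a'uc)=g(u)$ for all $a,c\in M$ and
$u\in B$. It contains $\varepsilon$, and it is closed under $\smile$ since
$\Delta(a'uc)=(a'\ot a')\Delta(u)(c\ot c)$.
\end{proof}

\subsection{Quandles and biquandles}

Call a cochain \emph{normalized} if it vanishes on each $e_\x$ with $\x$ fixed by
some $\sigma_i$. For quandles and biquandles, these cochains form the quandle and
biquandle complexes.

\begin{prop}
The normalized cochains form a d.g. subalgebra.
\end{prop}

\begin{proof}
If $\sigma(x,y)=(x,y)$, then $xe_y=e_xy$ and $e_xy'=x'e_y$, whence
\[
d(e_xe_y)=0,\qquad \Delta(e_xe_y)=x'y'\ot e_xe_y+e_xe_y\ot xy .
\]
So these elements $e_xe_y$ generate a d.g. biideal $J$, and the cochains vanishing
on $J$ form a d.g. subalgebra. By \eqref{slide}, if a word $w$ contains such a
factor, then so does $N(w)$. Hence a cochain vanishes on $J$ if and only if it is
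normalized.
\end{proof}

\section{Second application: the map to the bar resolution}\label{hoch}

The bar resolution of $A$ is $R=\bigoplus_{n\ge0}R_n$, where
$R_n=A\ot A^{\ot n}\ot A$. Its differential is zero on $R_0$, and for $n\geq1$ it is
\[
b'(a_0\ot\cdots\ot a_{n+1})=\sum_{i=0}^n(-1)^i\,
a_0\ot\cdots\ot a_ia_{i+1}\ot\cdots\ot a_{n+1}.
\]
The quantum symmetrizer of $-\sigma$ is $QS=\sum_{s\in\Sym_n}\sgn(s)T_s$, acting on
$V^{\ot n}$. The Nichols algebra of $-\sigma$ is $\B=TV/\Ker\,QS$. We write
$\Sh_{p,q}$ for the set of $s\in\Sym_{p+q}$ that increase on $\{1,\dots,p\}$ and on
$\{p+1,\dots,p+q\}$.

The map $\sigma$ extends to pairs of words $(a,c)$, by crossing the block $a$ over
the block $c$. Proposition \ref{sorting} shows that
\begin{equation}\label{block}
a[\lambda]\,c[\mu]=\tilde c[\mu]\,\tilde a[\lambda]
\qquad\text{if }\lambda>\mu\text{ and }\sigma(a,c)=(\tilde c,\tilde a).
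\end{equation}
By its uniqueness statement, this extension is well defined on $M\times M$.

The \emph{braided product} on $R$ is that of
$A\ot_\sigma(TA,\shuffle_{-\sigma})\ot_\sigma A$ in \cite{FG}. To multiply
$a_0\ot\cdots\ot a_{p+1}$ by $c_0\ot\cdots\ot c_{q+1}$, with $a_i,c_j\in M$, one
juxtaposes them and proceeds as follows.
\begin{itemize}
\item[(i)] Using $\sigma$ at each crossing, carry $c_0$ to the left until it meets
$a_0$, and then $a_{p+1}$ to the right until it meets $c_{q+1}$.
\item[(ii)] Multiply the first two factors, and multiply the last two.
\item[(iii)] Apply $\sum_{s\in\Sh_{p,q}}\sgn(s)T_s$, formed with the extended
$\sigma$, to the $p+q$ middle factors.
\end{itemize}
We assume no property of this product.

\begin{teo}\label{comparison}
With the braided product, $(R,-b')$ is a d.g. algebra, and
\[
f:B\to R,\qquad f(a'e_\x c)=a\ot QS(\x)\ot c,
\]
is a morphism of d.g. algebras lifting the identity of $A$. It factors through the
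quotient d.g. algebra $B/\Ker f=A\ot\B\ot A$.
\end{teo}

\begin{rem}
The sign in $-b'$, left implicit in \cite{FG}, is forced by $d(e_x)=x-x'$.
Multiplying $f$ by $(-1)^n$ in degree $n$ gives a d.g. algebra map to $(R,b')$.
\end{rem}

To prove the theorem, let $P_n=\{0,1,\dots,n+1\}$. Proposition \ref{sorting}
identifies $R_n$ with the monoid algebra of $M(P_n,\emptyset)$, through
\[
a_0\ot\cdots\ot a_{n+1}=a_0[0]\cdots a_{n+1}[n+1].
\]
The relations of this monoid are imposed for all $\lambda\ge\mu$. Therefore
\emph{every weakly increasing map $\alpha:P_m\to P_n$ induces an algebra map}
$\alpha:R_m\to R_n$, $x[\lambda]\mapsto x[\alpha(\lambda)]$. In particular
$b'=\sum_i(-1)^i\delta_i$, where $\delta_i:P_n\to P_{n-1}$ merges the levels $i$
and $i+1$.

Let $s\in\Sh_{p,q}$ and $n=p+q$. Define increasing maps $\alpha_s:P_p\to P_n$ and
$\beta_s:P_q\to P_n$ that preserve both endpoints and are given on inner levels by
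$\alpha_s(i)=s(i)$ and $\beta_s(j)=s(p+j)$. Put
\[
u*v=\sum_{s\in\Sh_{p,q}}\sgn(s)\,\alpha_s(u)\,\beta_s(v)\qquad(u\in R_p,\ v\in R_q).
\]

\begin{lem}\label{shuffle}
The product $*$ is the braided product, and $(R,*,b')$ is a d.g. algebra.
\end{lem}

\begin{proof}
For $u=a_0\ot\cdots\ot a_{p+1}$ and $v=c_0\ot\cdots\ot c_{q+1}$, the factors of
$\alpha_s(u)\beta_s(v)$ lie at the levels
\[
0,\ s(1),\dots,s(p),\ n+1,\ 0,\ s(p+1),\dots,s(n),\ n+1 .
\]
Sort them using \eqref{block}. First move $c_0$ and $a_{p+1}$, which is (i) and
(ii). Then rearrange the middle factors along any reduced expression of $s$, which
applies $T_s$. Summing over $s$ gives (iii).

The second assertion is the classical fact that the shuffle product turns a
simplicial algebra into a d.g. algebra \cite{EM}. We include the check, in which
$\sigma$ plays no part. The unit is $1\in R_0$. Both bracketings of a triple
product give the same signed sum over $(p,q,r)$-shuffles, so $*$ is associative.
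For $n\ge1$,
\[
b'(u*v)=\sum_{s,i}(-1)^i\sgn(s)\,(\delta_i\alpha_s)(u)\,(\delta_i\beta_s)(v),
\]
and the pairs $(s,i)$ are of three kinds.
\begin{itemize}
\item $(i,i+1)=(\alpha_s(j),\alpha_s(j+1))$ for some $j$. Deleting one inner level
among $i,i+1$ leaves a shuffle $s'\in\Sh_{p-1,q}$ with
$\delta_i\alpha_s=\alpha_{s'}\delta_j$ and $\delta_i\beta_s=\beta_{s'}$. Each pair
$(s',j)$ occurs once. The deleted level lies above $i-j$ inner levels of
$\beta_s$, so $(-1)^i\sgn(s)=(-1)^j\sgn(s')$. These terms add up to $b'(u)*v$.
\item $(i,i+1)=(\beta_s(j),\beta_s(j+1))$ for some $j$. The same argument applies,
but now the deleted level lies below $p-(i-j)$ inner levels of $\alpha_s$. These
terms add up to $(-1)^pu*b'(v)$.
\item $i$ and $i+1$ are inner levels, one of $\alpha_s$ and one of $\beta_s$. Then
the terms $(s,i)$ and $(\tau_is,i)$ cancel. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
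Define $f$ on generators by
\[
f(x')=x\ot1,\qquad f(e_x)=1\ot x\ot1,\qquad f(x)=1\ot x .
\]
Each side of a relation of $B$ has at most one letter of degree $1$, so its image
involves a single shuffle. The relation thus becomes a defining relation of
$M(P_0,\emptyset)$ or of $M(P_1,\emptyset)$. Hence $f$ extends to an algebra map
$B\to(R,*)$. Since
\[
f(de_x)=1\ot x-x\ot1=-b'f(e_x),
\]
we have $fd=-b'f$ on generators, and so everywhere by the Leibniz rule.

An $n$-fold shuffle product of elements of degree $1$ is a sum over $\Sym_n$.
The levels $s(1),\dots,s(n)$ have sorting permutation $s$, so Proposition
\ref{sorting} gives
\[
f(a'e_\x c)=\sum_{s\in\Sym_n}\sgn(s)\;a[0]\;x_1[s(1)]\cdots x_n[s(n)]\;c[n+1]
=a\ot QS(\x)\ot c .
\]
In degree $0$ this is the identity of $A\ot A$, so $f$ lifts the identity of $A$.
Finally, $A$ is $k$-free and $X$ is part of its basis. By Corollary \ref{normal},
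the d.g. ideal $\Ker f$ is therefore $A'\ot\Ker\,QS\ot A$, and the quotient is
$A\ot\B\ot A$.
\end{proof}

For an $A$-bimodule $L$, the groups $H^{YB}_\bullet(X,L)$ and $H_{YB}^\bullet(X,L)$
are those of the complexes $L\ot_{A^e}B$ and $\Hom_{A^e}(B,L)$, where $A'$ is
identified with $A$. Applying the same functors to $f$ gives the comparison with
Hochschild (co)homology.

\begin{coro}
The quantum symmetrizer induces maps
\[
H^{YB}_\bullet(X,L)\to H_\bullet(A,L),\qquad H^\bullet(A,L)\to H^\bullet_{YB}(X,L),
\]
natural in $L$, which factor through the (co)homology computed from $A\ot\B\ot A$.
\end{coro}

The question in \cite{FG} of when $A\ot\B\ot A$ is a resolution of $A$ is a
separate matter, which we do not treat here.

\end{document}
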